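\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\LHT{\operatorname{LHT}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Par{\mathcal{P}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\xx{\mathbf{x}}
\newcommand\ebinom[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\title{Elliptic lecture hall tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a product of theta functions to every lecture hall tableau. We show that the resulting generating functions are the mixed moments and the dual mixed moments of Rains' $BC_n$-symmetric elliptic biorthogonal functions, with all parameters free, including $q$, $t$ and the nome $p$. This holds for tableaux of any bounded height and, under a convergence condition, for unbounded tableaux. For straight shapes the generating functions factor. The theorems of Corteel and Kim on multivariate little $q$-Jacobi polynomials and on bounded lecture hall tableaux are both termwise limits of our identity.
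\end{abstract}

\maketitle

\section{Introduction}

Let $\Par_n$ be the set of partitions with at most $n$ parts. For a cell $s=(i,j)$ put $n_s=n+j-i$. Given $\mu\subseteq\lambda\in\Par_n$, a \emph{lecture hall tableau} of shape $\lm$ and type $(n,\ge,>)$ is a map $T:\lm\to\mathbb{Z}_{\ge0}$ such that the ratios $T(s)/n_s$ decrease weakly along rows and strictly down columns. For type $(n,<,\le)$ the ratios increase strictly along rows and weakly down columns. We write
\[
T(s)=k_sn_s+r_s,\qquad 0\le r_s<n_s,
\]
and call $k_s$ the \emph{floor} of $s$. For $1\le m\le\infty$, the tableaux of \emph{height} $m$ are those with $k_s<m$ for all $s$. They form the sets $\LHT^m_{(n,\ge,>)}(\lm)$ and $\LHT^m_{(n,<,\le)}(\lm)$.

Corteel and Kim \cite{CK} introduced these tableaux to describe the multivariate little $q$-Jacobi polynomials $p^L_\lambda=p^L_\lambda(x_1,\dots,x_n;-uv,-u/v;q)$ with $t=q$. They proved that the coefficient of $p^L_\mu$ in the Schur polynomial $s_\lambda$ is
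\begin{equation}\label{eq:CK}
\sum_{T\in\LHT^\infty_{(n,\ge,>)}(\lm)}\ \prod_{s\in\lm}q^{T(s)}u^{k_s}v^{o(k_s)},
\end{equation}
where $o(k)\in\{0,1\}$ is the parity of $k$. The same sum for type $(n,<,\le)$, multiplied by $(-1)^{|\lm|}$, is the coefficient of $s_\mu$ in $p^L_\lambda$, and both sums factor when $\mu=\emptyset$ \cite[Theorems~1.1 and~1.2]{CK}. In \cite{CK2} they enumerated the tableaux of finite height. Corteel, Jonnadula, Keating and Kim \cite{CJKK} then found lecture hall path models for the univariate families up to the Askey--Wilson polynomials. Nonintersecting paths carry these models over to the multivariate families given by determinants, that is, to the case $t=q$. See \cite{Cho} for a recent use of bounded tableaux in that case.

In this paper we extend the theorems of \cite{CK} to the $BC_n$-symmetric elliptic biorthogonal functions of Rains \cite{R06,R10}. These functions lie at the top of the hierarchy. Their limits include the Koornwinder polynomials, the Macdonald polynomials and many families of biorthogonal rational functions \cite{BR}.

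Fix $0<|p|<1$ and let
\[
\theta(x)=\prod_{k\ge0}(1-p^kx)(1-p^{k+1}/x),\qquad \theta(x_1,\dots,x_r)=\theta(x_1)\cdots\theta(x_r).
\]
All parameters are generic, subject to the stated relations. Let $t_0,t_1,t_2,t_3,u_0,u_1$ satisfy $t^{2n-2}t_0t_1t_2t_3u_0u_1=q$, and put
\begin{equation}\label{eq:azg}
a=\frac{t^{n-1}t_0}{u_0},\qquad z=\frac1{u_0u_1},\qquad
g(x)=-\frac{\theta(t^nx)\prod_{i=1}^3\theta(t^{n-1}t_0t_ix)}{t^{n-1}t_0x\,\prod_{i=0}^3\theta(qx/(u_0t_i))}.
\end{equation}
For $\lambda\in\Par_n$ let $P_\lambda$ be the biorthogonal function and let $S_\lambda$ be the elliptic interpolation function, which takes the place of $s_\lambda$. Their normalizations are fixed in Section~\ref{sec:bio}. The \emph{mixed moments} $M_{\lambda,\mu}$ and the \emph{dual mixed moments} $N_{\lambda,\mu}$ are defined by
\[
S_\lambda=\sum_{\mu\subseteq\lambda}M_{\lambda,\mu}P_\mu,\qquad
P_\lambda=\sum_{\mu\subseteq\lambda}N_{\lambda,\mu}S_\mu .
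\]
By biorthogonality, $M_{\lambda,\emptyset}$ is the average of $S_\lambda$ against the elliptic Selberg density.

We now describe the weight of a tableau. For $s=(i,j)$ let $\chi_s=q^{j-1}t^{1-i}$. Define
\begin{equation}\label{eq:ab}
\alpha(x;a,y,z,d)=\frac{\theta(adx/z,\ qyx/d)}{\theta(adx/y,\ qzx/d)},\qquad
\beta(x;a,y,z,d)=\frac ay\cdot\frac{\theta(dx,\ qyzx/(ad))}{\theta(adx/y,\ qzx/d)}.
\end{equation}
Choose auxiliary sequences $a_0=a,a_1,a_2,\dots$ and $d_0,d_1,\dots$. Let $\alpha_k$ and $\beta_k$ be the functions \eqref{eq:ab} with parameters $(a_k,a_{k+1},z,d_k)$, and let $\Pi_k=\beta_0\cdots\beta_{k-1}$. The remainders $r_s$ of the cells of floor $k$ form a tableau $T_k$ of height one. We set
\begin{equation}\label{eq:wt}
\wt(T)=\prod_{s\in\lm}g(\chi_s)\,\Pi_{k_s}(\chi_s)\,\alpha_{k_s}(\chi_s)\ \prod_{k\ge0}W(T_k;a_k,a_{k+1}).
\end{equation}
Here $W$ is the explicit product of theta functions in Definition~\ref{def:W}. For $t=q$ it is a product over the cells, see \eqref{eq:omega}. No tableau has weight zero. The \emph{elliptic lecture hall functions} are
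\[
LS^{(n,\ge,>)}_{\lm}(m)=\sum_{T\in\LHT^m_{(n,\ge,>)}(\lm)}\wt(T),\qquad
LS^{(n,<,\le)}_{\lm}(m)=\sum_{T\in\LHT^m_{(n,<,\le)}(\lm)}\wt(T).
\]

\begin{thm}\label{thm:main}
Let $\mu\subseteq\lambda\in\Par_n$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $m$ is a positive integer and $a_m=z$;
\item[(ii)] $m=\infty$, the sequences $(a_k)$ and $(d_k)$ have a common period $\tau\ge2$, and $|\Pi_\tau(\chi_s)|<1$ for all $s\in\lm$.
\end{enumerate}
Then
\[
M_{\lambda,\mu}=LS^{(n,\ge,>)}_{\lm}(m),\qquad
N_{\lambda,\mu}=(-1)^{|\lm|}LS^{(n,<,\le)}_{\lm}(m).
\]
In case (ii) both series converge absolutely.
\end{thm}

In case (i) the weights contain the $2m-2$ free parameters $a_1,\dots,a_{m-1},d_0,\dots,d_{m-2}$, and the sums do not depend on them. Condition (ii) restricts only the auxiliary sequences. It can be met for every shape and all generic $p,q,t,t_i,u_i$, see Remark~\ref{rem:conv}.

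For straight shapes we obtain product formulas. As usual, $\lambda'$ is the conjugate of $\lambda$ and $n(\lambda)=\sum_i(i-1)\lambda_i$.

\begin{thm}\label{thm:prod}
Under either hypothesis of Theorem~\ref{thm:main} with $\mu=\emptyset$,
\begin{align*}
LS^{(n,\ge,>)}_{\lambda}(m)&=t^{n(\lambda)}\prod_{s=(i,j)\in\lambda}
\frac{g(\chi_s)\,\theta(a\chi_s/z)}{\theta\big(q^{\lambda_i-j}t^{\lambda'_j-i+1},\ qz\chi_s,\ aq^{\lambda_i+j-1}t^{2-\lambda'_j-i}\big)},\\
LS^{(n,<,\le)}_{\lambda}(m)&=\Big(-\frac az\Big)^{|\lambda|}t^{n(\lambda)}\prod_{s=(i,j)\in\lambda}
\frac{g(\chi_s)\,\theta(z\chi_s/a)}{\theta\big(q^{\lambda_i-j}t^{\lambda'_j-i+1},\ qa\chi_s,\ zq^{\lambda_i+j-1}t^{2-\lambda'_j-i}\big)}.
\end{align*}
\end{thm}

The lecture hall Schur functions of \cite{CK} are not symmetric in their variables. The elliptic functions have a symmetry in the parameters of the floors, which becomes visible when the condition $a_m=z$ is dropped.

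\begin{thm}\label{thm:sym}
Let $m$ be finite, and write $a_{k+1}=a_kd_ke_k/(qz)$ for $0\le k<m$. Then $LS^{(n,\ge,>)}_{\lm}(m)$ and $LS^{(n,<,\le)}_{\lm}(m)$ are symmetric in the $2m$ parameters $d_0,e_0,\dots,d_{m-1},e_{m-1}$.
\end{thm}

Our proofs use no determinants. The main input is the elliptic Jackson summation of Rains \cite{R06}, found independently by Coskun and Gustafson \cite{CG}. We iterate it in two ways. The first iteration produces the floors and is a Bailey chain, as in \cite{Coskun,R12}. The second takes place inside a floor. There we choose the free parameter of the summation so that each step clears one diagonal, and this produces the bound $r_s<n_s$.

Some of these ideas have antecedents for one row or for $t=q$. Bounded anti-lecture hall compositions were related to Andrews' multiple series by Chen, Sang and Shi \cite{CSS} and by Corteel, Lovejoy and Savage \cite{CLS}. Stacking floors to multiply transition matrices is a method of \cite{CJKK}, and elliptic weights on nonintersecting paths are due to Schlosser \cite{Sch}. The right-hand sides of Theorem~\ref{thm:prod} are known as values of $M_{\lambda,\emptyset}$ and $\pm N_{\lambda,\emptyset}$ \cite{R06,R10}. Our contribution is their expansion over tableaux.

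The sections are arranged as follows. Section~\ref{sec:def} collects the facts we need about floors, elliptic binomial coefficients and biorthogonal functions. Section~\ref{sec:one} treats tableaux of height one. In Section~\ref{sec:mom} we prove the three theorems above and give a tableau formula for the connection coefficients between two biorthogonal families. In Section~\ref{sec:lim} we recover the results of Corteel and Kim as limits. Section~\ref{sec:further} lists some questions that we leave open.

\section{Definitions and known results}\label{sec:def}

In this section we cut a lecture hall tableau into floors and state the results of Rains in the form in which we use them.

\subsection{Floors of a lecture hall tableau}

Let $T=kh+r$ and $T'=k'(h+1)+r'$ with $0\le r<h$ and $0\le r'<h+1$. Then
\begin{equation}\label{eq:lex}
\frac Th\ge\frac{T'}{h+1}\iff T'\le T+k=k(h+1)+r\iff (k,r)\ge(k',r'),
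\end{equation}
where pairs are ordered lexicographically. Hence the ratios $T(s)/n_s$ in the definition of either type may be replaced by the pairs $(k_s,r_s)$.

In particular, a tableau of height one and type $(n,\ge,>)$ is a filling $U$ with $0\le U(s)<n_s$ whose rows decrease weakly and whose columns decrease strictly. For type $(n,<,\le)$ the rows increase strictly and the columns increase weakly. We also get the following decomposition, in which a skew shape always means a pair of partitions.

\begin{lem}\label{lem:floors}
The elements $T$ of $\LHT^m_{(n,\ge,>)}(\lm)$, for finite $m$, correspond bijectively to chains $\lambda=\lambda^0\supseteq\dots\supseteq\lambda^m=\mu$ together with tableaux $T_k\in\LHT^1_{(n,\ge,>)}(\lambda^k/\lambda^{k+1})$. For type $(n,<,\le)$ the same holds with chains $\mu=\lambda^0\subseteq\dots\subseteq\lambda^m=\lambda$ and shapes $\lambda^{k+1}/\lambda^k$. In both cases $T_k$ consists of the remainders of the cells of floor $k$.
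\end{lem}

\subsection{Elliptic binomial coefficients}

In this subsection and in Section~\ref{sec:one}, the letters $a$ and $z$ denote arbitrary generic parameters. We often use
\begin{equation}\label{eq:quasi}
\theta(px)=\theta(1/x)=-\theta(x)/x.
\end{equation}
Let
\[
C^0_\lambda(x)=\prod_{s\in\lambda}\theta(x\chi_s),\quad
C^-_\lambda(x)=\prod_{(i,j)\in\lambda}\theta(xq^{\lambda_i-j}t^{\lambda'_j-i}),\quad
C^+_\lambda(x)=\prod_{(i,j)\in\lambda}\theta(xq^{\lambda_i+j-1}t^{2-\lambda'_j-i}),
\]
where several arguments again mean a product. In terms of the normalized binomial coefficients of \cite[Section~4]{R06}, put
\[
B_{\lambda,\mu}(a,z)=\ebinom{\lambda}{\mu}_{[a/p,\,a/z];q,t;p}.
\]
This is a meromorphic function of the parameters. It does not depend on $n$ and vanishes unless $\mu\subseteq\lambda$. The shift by $p$ serves to remove $p$ from the arguments of the theta functions below, by \eqref{eq:quasi}.

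\begin{prop}[Rains]\label{prop:R}
The matrices $B(a,z)$ have the following properties.
\begin{enumerate}
\item $B_{\lambda,\emptyset}(a,z)=C^0_\lambda(a/z)/C^0_\lambda(qz)$ and $B_{\lambda,\lambda}(a,z)=(a/z)^{|\lambda|}C^+_\lambda(a)/C^+_\lambda(z)$.
\item $B(a,z)^{-1}=B(z,a)$.
\item If $de=qyz/a$, then
\[
\sum_\nu\frac{C^0_\nu(d,e)}{C^0_\nu(qy/d,qy/e)}B_{\lambda,\nu}(a,y)B_{\nu,\mu}(y,z)
=\frac{C^0_\lambda(qz/d,qz/e)\,C^0_\mu(d,e)}{C^0_\lambda(qy/d,qy/e)\,C^0_\mu(qz/d,qz/e)}B_{\lambda,\mu}(a,z).
\]
\item $B_{\lambda,\mu}(a,z)$ is unchanged when $(\lambda,\mu,a,z,q,t)$ is replaced by $(\lambda',\mu',qta,qtz,1/t,1/q)$.
\item $B_{\lambda,\mu}(a,a/t)=0$ unless $\lm$ is a horizontal strip. If it is one and $J$ is the set of its columns, then
\begin{multline*}
B_{\lambda,\mu}(a,a/t)=\prod_{\substack{(i,j)\in\mu\\ j\notin J}}
t\,\frac{\theta(aq^{\lambda_i+j-1}t^{2-\lambda'_j-i},\ q^{\lambda_i-j+1}t^{\lambda'_j-i})}{\theta(aq^{\mu_i+j-1}t^{1-\mu'_j-i},\ q^{\mu_i-j+1}t^{\mu'_j-i})}\\
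\times\prod_{\substack{(i,j)\in\lambda\\ j\in J}}\frac{\theta(q^{\lambda_i-j}t^{\lambda'_j-i+1})}{\theta(aq^{\mu_i+j}t^{-\mu'_j-i})}
\prod_{\substack{(i,j)\in\mu\\ j\in J}}\frac{\theta(aq^{\lambda_i+j}t^{1-\lambda'_j-i})}{\theta(q^{\mu_i-j}t^{\mu'_j-i+1})}.
\end{multline*}
\end{enumerate}
\end{prop}

All five statements are in \cite[Section~4]{R06}, where (3), (2) and (5) are Theorem~4.1, Corollary~4.3 and Corollary~4.5. See also \cite[Section~2]{R12} for (2) and (3), the survey \cite{RW} for (4), and \cite[Definition~2.1]{BR} for (5).

We renormalize these matrices. Let $\gamma_\lambda(a)=t^{-n(\lambda)}C^-_\lambda(t)C^+_\lambda(a)$ and
\begin{equation}\label{eq:K}
K_{\lambda,\mu}(a,z)=\Big(\frac za\Big)^{|\mu|}\frac{\gamma_\mu(z)}{\gamma_\lambda(a)}B_{\lambda,\mu}(a,z).
\end{equation}
By Proposition~\ref{prop:R}(1),
\begin{equation}\label{eq:K0}
K_{\lambda,\lambda}(a,z)=1,\qquad
K_{\lambda,\emptyset}(a,z)=\frac{t^{n(\lambda)}C^0_\lambda(a/z)}{C^-_\lambda(t)\,C^0_\lambda(qz)\,C^+_\lambda(a)}.
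\end{equation}

For a function $f$ and a set $D$ of cells, write $f[D]=\prod_{s\in D}f(\chi_s)$. If $X$ is a matrix supported on the pairs $\mu\subseteq\lambda$, let $f\star X$ be the matrix with entries $f[\lm]X_{\lambda,\mu}$. Since $f[\lambda/\nu]f[\nu/\mu]=f[\lm]$, the map $X\mapsto f\star X$ preserves products and inverses. Define
\[
K^*(a,z)=(-1)\star K(a,z)^{-1}.
\]
By Proposition~\ref{prop:R}(2),
\begin{equation}\label{eq:inv}
K(a,z)^{-1}=(a/z)\star K(z,a),\qquad K^*(a,z)=(-a/z)\star K(z,a).
\end{equation}

\begin{lem}\label{lem:split}
Let $\alpha$ and $\beta$ be the functions \eqref{eq:ab} with parameters $(a,y,z,d)$. Then
\begin{align}
K(a,z)&=\big(\alpha\star K(a,y)\big)\big(\beta\star K(y,z)\big),\label{eq:split}\\
K^*(a,z)&=\big(\beta\star K^*(y,z)\big)\big(\alpha\star K^*(a,y)\big).\label{eq:split*}
\end{align}
\end{lem}
\begin{proof}
Put $e=qyz/(ad)$, so that $qy/e=ad/z$ and $qz/e=ad/y$. Dividing Proposition~\ref{prop:R}(3) by the factor in front of $B_{\lambda,\mu}(a,z)$ gives
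\[
B_{\lambda,\mu}(a,z)=\sum_\nu\alpha[\lambda/\nu]B_{\lambda,\nu}(a,y)\cdot(y/a)^{|\nu/\mu|}\beta[\nu/\mu]B_{\nu,\mu}(y,z).
\]
When we substitute \eqref{eq:K}, the factors $\gamma$ cancel, and so do the monomials because
\[
(a/y)^{|\nu|}(y/a)^{|\nu/\mu|}(y/z)^{|\mu|}=(a/z)^{|\mu|}.
\]
This proves \eqref{eq:split}. Inverting it gives \eqref{eq:split*}.
\end{proof}

\subsection{Elliptic biorthogonal functions}\label{sec:bio}

Here $a$, $z$ and $g$ are as in \eqref{eq:azg}. Let $\xx=(x_1,\dots,x_n)$, and let $R^*_\lambda(w)$ denote the interpolation function $R^{*(n)}_\lambda(\xx;w,pu_0;q,t;p)$ of \cite{R06}. For fixed $w$ these functions are linearly independent. With $a_w=t^{n-1}w/u_0$, we define
\[
S_\lambda(w)=\frac{C^0_\lambda(t^n)\,R^*_\lambda(w)}{\gamma_\lambda(a_w)\,C^0_\lambda(q/(u_0w))\prod_{s\in\lambda}(-t^{n-1}w\chi_s)},\qquad S_\lambda=S_\lambda(t_0).
\]
By \cite[Definition~12]{R06}, or \cite[Definition~3.1]{BR}, the biorthogonal function
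\[
\tilde R^{(n)}_\lambda(\xx;t_0{:}t_1,t_2,t_3;pu_0,u_1;q,t;p)
\]
is a constant multiple of
\begin{equation}\label{eq:Rtilde}
\sum_{\mu\subseteq\lambda}B_{\lambda,\mu}(z,a)\prod_{i=1}^3\frac{C^0_\mu(q/(u_0t_i))}{C^0_\mu(t^{n-1}t_0t_i)}\,R^*_\mu(t_0).
\end{equation}
We let $P_\lambda$ be the multiple in which $S_\lambda$ has coefficient $1$.

\begin{lem}\label{lem:MK}
As matrices indexed by $\Par_n$, we have $M=g\star K(a,z)$ and $N=(-g)\star K^*(a,z)$.
\end{lem}
\begin{proof}
By \eqref{eq:azg} and \eqref{eq:K}, the sum \eqref{eq:Rtilde} equals
\[
\gamma_\lambda(z)\sum_\mu (z/a)^{|\mu|}g[\mu]^{-1}K_{\lambda,\mu}(z,a)S_\mu.
\]
Thus $N=(ag/z)\star K(z,a)$. Now apply \eqref{eq:inv} and $M=N^{-1}$.
\end{proof}

\section{Lecture hall tableaux of height one}\label{sec:one}

In this section we define the weight $W$ and expand $K(a,z)$ and $K^*(a,z)$ over tableaux of height one.

\subsection{Weights of strips}

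For $s=(i,j)\in\lambda$ let
\[
b_\lambda(s)=\frac{\theta(q^{\lambda_i-j}t^{\lambda'_j-i+1})}{\theta(q^{\lambda_i-j+1}t^{\lambda'_j-i})},
\]
and let $b_\lambda(s)=1$ for $s\notin\lambda$. For a horizontal strip $D=\lm$, let $\psi_\lm$ be the product of $b_\mu(s)/b_\lambda(s)$ over the cells $s\in\lambda$ whose column does not meet $D$. For a vertical strip $D=\lm$, let $\varphi'_\lm$ be the same product over the cells $s\in\lambda$ whose row meets $D$. At $p=0$ these are Macdonald's coefficients \cite[Chapter~VI, (6.24)]{Mac}. For horizontal and vertical strips respectively, define
\begin{align*}
H_\lm(a)&=\psi_\lm\prod_{s\in D}\frac1{\theta(qa\chi_s^2,\ qa\chi_s^2/t)}
\prod_{\{s,s'\}\subseteq D}\frac{\theta(a\chi_s\chi_{s'},\ q^2a\chi_s\chi_{s'}/t)}{\theta(qa\chi_s\chi_{s'},\ qa\chi_s\chi_{s'}/t)},\\
V_\lm(a)&=\varphi'_\lm\prod_{s\in D}\frac1{\theta(a\chi_s^2,\ qa\chi_s^2)}
\prod_{\{s,s'\}\subseteq D}\frac{\theta(ta\chi_s\chi_{s'},\ qa\chi_s\chi_{s'}/t)}{\theta(a\chi_s\chi_{s'},\ qa\chi_s\chi_{s'})},
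\end{align*}
where the last products are over unordered pairs of distinct cells. We set $H_\lm=0$ if $\lm$ is not a horizontal strip, and $V_\lm=0$ if it is not a vertical strip. Both weights equal $1$ if $\lambda=\mu$.

\begin{lem}\label{lem:strip}
We have $K_{\lambda,\mu}(a,a/t)=H_\lm(a)$ and $K^*_{\lambda,\mu}(a,a/q)=V_\lm(a)$.
\end{lem}
\begin{proof}
Let $D=\lm$ be a horizontal strip, and insert Proposition~\ref{prop:R}(5) in \eqref{eq:K}. The number of cells of $\mu$ in the columns $j\notin J$ is $|\mu|-n(\lambda)+n(\mu)$, so the powers of $t$ cancel. In these columns the factors containing $a$ cancel, and the others give $\psi_\lm$.

Now consider the column of a cell $s=(i_0,j)\in D$. Put $x=\chi_s$, $X_i=q^{\lambda_i}t^{1-i}$ and $Y_i=q^{\mu_i}t^{1-i}$. The factors not containing $a$ cancel, and the column contributes
\[
\frac1{\theta(axX_{i_0},\ qaxY_{i_0}/t)}\prod_{i<i_0}\frac{\theta(axY_i,\ qaxX_i/t)}{\theta(axX_i,\ qaxY_i/t)}.
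\]
The cells $s'$ of $D$ in row $i$ have $\chi_{s'}=Y_i,qY_i,\dots,X_i/q$. By telescoping, the $i$th factor of the product equals the product of the pair factors of $H_\lm(a)$ for $\{s,s'\}$ with $s'$ in row $i$. In the same way,
\begin{align*}
\frac1{\theta(axX_{i_0})}&=\frac1{\theta(qax^2)}\prod_{s'\text{ right of }s}\frac{\theta(ax\chi_{s'})}{\theta(qax\chi_{s'})},\\
\frac1{\theta(qaxY_{i_0}/t)}&=\frac1{\theta(qax^2/t)}\prod_{s'\text{ left of }s}\frac{\theta(q^2ax\chi_{s'}/t)}{\theta(qax\chi_{s'}/t)},
\end{align*}
where $s'$ runs over cells of $D$ in row $i_0$. Multiplying over all $s\in D$ proves the first identity.

For the second identity let a bar denote the substitution $(q,t)\mapsto(1/t,1/q)$, and let $b_\lambda=\prod_sb_\lambda(s)$. We have $\bar\chi_{(j,i)}=\chi_{(i,j)}$ and $\bar C^+_{\lambda'}(qta)=C^+_\lambda(a)$. By \eqref{eq:quasi},
\[
\bar\gamma_{\lambda'}(qta)=(-q)^{-|\lambda|}\frac{\gamma_\lambda(a)}{b_\lambda},\qquad
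\bar b_{\lambda'}(j,i)=\frac t{q\,b_\lambda(i,j)}\quad\text{for }(i,j)\in\lambda.
\]
Hence \eqref{eq:inv}, Proposition~\ref{prop:R}(4) and the first identity give
\[
K^*_{\lambda,\mu}(a,a/q)=(-q)^{|\lm|}K_{\lambda,\mu}(a/q,a)
=\frac{b_\mu}{b_\lambda}\bar K_{\lambda',\mu'}(ta,qta)=\frac{b_\mu}{b_\lambda}\bar H_{\lambda'/\mu'}(ta).
\]
This vanishes unless $\lm$ is a vertical strip. In that case $\bar\psi_{\lambda'/\mu'}$ is the product of $b_\lambda(s)/b_\mu(s)$ over the rows that do not meet $\lm$, so $(b_\mu/b_\lambda)\bar\psi_{\lambda'/\mu'}=\varphi'_\lm$. The remaining factors are those of $V_\lm(a)$.
\end{proof}

\subsection{Weights of tableaux}

For a partition $\nu$ and an integer $r\ge0$, let $\xi_r(\nu)=\chi_s$, where $s=(i,j)$ is the top cell satisfying $i,j\ge1$, $n_s=r+1$ and $s\notin\nu$.

\begin{defn}\label{def:W}
For $U\in\LHT^1_{(n,\ge,>)}(\lm)$ let $\nu^r=\mu\cup\{s:U(s)\ge r\}$. Let $\alpha^{(r)}$ and $\beta^{(r)}$ be the functions \eqref{eq:ab} with parameters $(at^{-r},\,at^{-r-1},\,z,\,1/\xi_r(\mu))$. We define
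\[
W(U;a,z)=\prod_{r\ge0}H_{\nu^r/\nu^{r+1}}(at^{-r})\ \alpha^{(r)}[\nu^r/\nu^{r+1}]\ \beta^{(r)}[\nu^{r+1}/\mu].
\]
For $U\in\LHT^1_{(n,<,\le)}(\lm)$ let $\nu^r=\mu\cup\{s:U(s)<r\}$. Let $\alpha^{(r)}$ and $\beta^{(r)}$ have parameters $(aq^{-r},\,aq^{-r-1},\,z,\,q/(t\xi_r(\lambda)))$. We define
\[
W(U;a,z)=\prod_{r\ge0}V_{\nu^{r+1}/\nu^r}(aq^{-r})\ \alpha^{(r)}[\nu^{r+1}/\nu^r]\ \beta^{(r)}[\lambda/\nu^{r+1}].
\]
\end{defn}

The next theorem is the main step of the paper.

\begin{thm}\label{thm:one}
For $\mu\subseteq\lambda\in\Par_n$,
\[
K_{\lambda,\mu}(a,z)=\sum_{U\in\LHT^1_{(n,\ge,>)}(\lm)}W(U;a,z),\qquad
K^*_{\lambda,\mu}(a,z)=\sum_{U\in\LHT^1_{(n,<,\le)}(\lm)}W(U;a,z).
\]
Every term in these sums is finite and nonzero.
\end{thm}
\begin{proof}
Call a skew shape \emph{$r$-clear} if all of its cells satisfy $n_s>r$. The shape $\lm$ is $0$-clear because $\lambda\in\Par_n$.

Suppose that $\nu/\mu$ is $r$-clear, and let $s_0$ be the cell that defines $\xi_r(\mu)$. Take the $(\nu,\mu)$ entry of \eqref{eq:split} with parameters $(at^{-r},at^{-r-1},z,d)$. It involves the values of $\alpha$ and $\beta$ only at cells $s\in\nu/\mu$, where their denominator is $\theta(td\chi_s,qz\chi_s/d)$. At $d=1/\chi_{s_0}$ this denominator vanishes only if $s$ is the cell immediately below $s_0$. That cell has $n_s=r$, so it is not in $\nu/\mu$. We may therefore set $d=1/\chi_{s_0}$.

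With this choice $\beta$ vanishes at $\chi_{s_0}$. If a shape $\kappa/\mu$ contains any cell with $n_s=r+1$, then it contains $s_0$, and so $\beta[\kappa/\mu]=0$. Using Lemma~\ref{lem:strip} we obtain
\begin{equation}\label{eq:step}
K_{\nu,\mu}(at^{-r},z)=\sum_\kappa H_{\nu/\kappa}(at^{-r})\,\alpha^{(r)}[\nu/\kappa]\,\beta^{(r)}[\kappa/\mu]\,K_{\kappa,\mu}(at^{-r-1},z),
\end{equation}
where $\nu/\kappa$ is a horizontal strip and $\kappa/\mu$ is $(r+1)$-clear.

Start with $\nu=\lambda$ and apply \eqref{eq:step} for $r=0,1,2,\dots$. For large $r$ an $r$-clear shape inside $\lm$ is empty, and $K_{\mu,\mu}=1$. We arrive at a sum over the chains $\lambda=\nu^0\supseteq\nu^1\supseteq\cdots\supseteq\mu$ in which each $\nu^r/\nu^{r+1}$ is a horizontal strip and each $\nu^r/\mu$ is $r$-clear. Let $U$ have entry $r$ on $\nu^r/\nu^{r+1}$. The first condition says that the rows of $U$ decrease weakly and its columns strictly. The second says that $U(s)<n_s$ for all $s$. The summand is $W(U;a,z)$, which proves the first identity.

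For the second identity suppose that $\lambda/\nu$ is $r$-clear. Let $s_1\in\mathbb{Z}^2$ be the cell one step up and one step left of the cell that defines $\xi_r(\lambda)$. Then $\chi_{s_1}=t\xi_r(\lambda)/q$. If $\lambda$ has cells with $n_s=r+1$, then $s_1$ is the lowest of them. Take the $(\lambda,\nu)$ entry of \eqref{eq:split*} with parameters $(aq^{-r},aq^{-r-1},z,d)$. At $d=1/\chi_{s_1}$ the denominator $\theta(qd\chi_s,qz\chi_s/d)$ vanishes only at the cell immediately to the left of $s_1$. That cell has $n_s=r$ and is not in $\lambda/\nu$, so we may set $d=1/\chi_{s_1}$. Any shape $\lambda/\kappa$ that has a cell with $n_s=r+1$ contains $s_1$, where $\beta$ vanishes. Hence
\[
K^*_{\lambda,\nu}(aq^{-r},z)=\sum_\kappa \beta^{(r)}[\lambda/\kappa]\,K^*_{\lambda,\kappa}(aq^{-r-1},z)\,\alpha^{(r)}[\kappa/\nu]\,V_{\kappa/\nu}(aq^{-r}),
\]
where $\kappa/\nu$ is a vertical strip and $\lambda/\kappa$ is $(r+1)$-clear. Iterating from $\nu=\mu$ gives the second identity.

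We have seen that no denominator vanishes. For generic parameters, the only factor of a numerator that can vanish is $\theta(d\chi_s)$ in $\beta^{(r)}$, and this requires $n_s=r+1$. But $\beta^{(r)}$ is evaluated only at cells with $r<U(s)<n_s$.
\end{proof}

For example, let $n=2$, $\lambda=(1,1)$ and $\mu=\emptyset$. The only tableau of height one and type $(2,\ge,>)$ has $U(1,1)=1$ and $U(2,1)=0$. Here $\xi_0(\mu)=1/t$ and $\xi_1(\mu)=1$, and the factors for $r=0$ and $r=1$ give
\[
W(U;a,z)=\frac{t\,\theta(a/z)}{\theta(t^2,\ qz/t,\ qa/t^2)}\cdot\frac{\theta(a/(tz))}{\theta(t,\ qz,\ qa/t)},
\]
in agreement with \eqref{eq:K0}.

\section{Mixed moments of the elliptic biorthogonal functions}\label{sec:mom}

In this section we stack the floors and prove the theorems of the introduction. Again $a$, $z$ and $g$ are given by \eqref{eq:azg}. For finite $m$, let $L_m$ and $L^*_m$ be the matrices with entries $LS^{(n,\ge,>)}_\lm(m)$ and $LS^{(n,<,\le)}_\lm(m)$, and let $L_0=L_0^*$ be the identity matrix. Put
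\[
F_k=(g\,\Pi_k\alpha_k)\star K(a_k,a_{k+1}).
\]

\begin{prop}\label{prop:rem}
For every integer $m\ge0$,
\[
L_m=F_0F_1\cdots F_{m-1},\qquad L^*_m=(-1)\star L_m^{-1},\qquad M=L_m\cdot\big((g\,\Pi_m)\star K(a_m,z)\big).
\]
\end{prop}
\begin{proof}
The first identity follows from \eqref{eq:wt}, Lemma~\ref{lem:floors} and Theorem~\ref{thm:one}. In the same way $L^*_m=F^*_{m-1}\cdots F^*_0$, where
\[
F^*_k=(g\,\Pi_k\alpha_k)\star K^*(a_k,a_{k+1})=(-1)\star F_k^{-1}.
\]
This gives the second identity. By \eqref{eq:split},
\[
(g\,\Pi_k)\star K(a_k,z)=F_k\cdot\big((g\,\Pi_{k+1})\star K(a_{k+1},z)\big).
\]
For $k=0$ the left-hand side is $M$ by Lemma~\ref{lem:MK}. The third identity follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i), the relation $a_m=z$ gives $\alpha_{m-1}=1$, so $F_{m-1}=(g\,\Pi_{m-1})\star K(a_{m-1},z)$. Proposition~\ref{prop:rem} then shows that $M=L_{m-1}F_{m-1}=L_m$ and that $N=L_m^{-1}=(-1)\star L^*_m$.

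In case (ii), a tableau has at most $|\lm|$ nonempty floors. By periodicity, the factors $\alpha_k(\chi_s)$, $\beta_k(\chi_s)$ and $W(T_k;a_k,a_{k+1})$ take only finitely many values. Hence there are constants $C$ and $\rho<1$ such that
\[
|\wt(T)|\le C\prod_{s\in\lm}\rho^{k_s}.
\]
At most $\prod_sn_s$ tableaux have prescribed floors, so both series converge absolutely.

Now restrict all matrices to the finite interval $\mu\subseteq\nu\subseteq\lambda$. For $m=j\tau$ we have
\[
(g\,\Pi_m)\star K(a_m,z)=(g\,\Pi_\tau^{\,j})\star K(a,z),
\]
which tends to the identity matrix as $j\to\infty$. By Proposition~\ref{prop:rem}, $L_{j\tau}\to M$ and $(-1)\star L^*_{j\tau}=L_{j\tau}^{-1}\to N$.
\end{proof}

\begin{remark}\label{rem:conv}
To satisfy (ii), list the cells of $\lm$ as $s_0,s_1,\dots$, take $\tau\ge\max(2,|\lm|)$, and fix generic $a_1,\dots,a_{\tau-1}$. At $d_k=1/\chi_{s_k}$, $0\le k<|\lm|$, all values $\beta_k(\chi_s)$ are finite and $\Pi_\tau$ vanishes at every cell. Thus (ii) holds for all nearby values of the $d_k$.
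\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
By Theorem~\ref{thm:main}, Lemma~\ref{lem:MK} and \eqref{eq:inv}, the two sums are $g[\lambda]K_{\lambda,\emptyset}(a,z)$ and $(-a/z)^{|\lambda|}g[\lambda]K_{\lambda,\emptyset}(z,a)$. Now use \eqref{eq:K0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Proposition~\ref{prop:rem}, the matrices $L_m$ and $L^*_m$ depend on the auxiliary parameters only through
\[
a_m=a\prod_{k=0}^{m-1}\frac{d_ke_k}{qz}\qquad\text{and}\qquad
\Pi_m(x)=\frac a{a_m}\prod_{k=0}^{m-1}\frac{\theta(d_kx,\ e_kx)}{\theta(qzx/d_k,\ qzx/e_k)}.
\]
Both expressions are symmetric.
\end{proof}

The entries of $M\cdot((g\,\Pi_m)\star K(a_m,z))^{-1}$ are, up to normalization, the skew interpolation functions with $2m$ arguments of \cite[Section~2]{R12}. So Proposition~\ref{prop:rem} is also a lecture hall tableau formula for these functions.

Theorem~\ref{thm:main} uses the interpolation functions based at $t_0$. Our next result removes this restriction, and even allows $S_\lambda$ to be replaced by a second biorthogonal family. Let $\hat P_\lambda$, $\hat a$, $\hat z$ and $\hat g$ belong to a second set of parameters $\hat t_0,\dots,\hat t_3,u_0,\hat u_1$. The parameter $u_0$ is shared so that the two families span the same space. Put
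\[
f(x)=-\frac{\theta(t^nx,\ t^{n-1}t_0\hat t_0x)}{t^{n-1}\hat t_0x\,\theta(qx/(u_0t_0),\ qx/(u_0\hat t_0))}.
\]

\begin{thm}\label{thm:conn}
The coefficient of $P_\mu$ in $S_\lambda(\hat t_0)$ and the coefficient of $P_\mu$ in $\hat P_\lambda$ are both of the form
\[
\sum_{T\in\LHT^m_{(n,\ge,>)}(\lm)}\ \prod_{s\in\lm}f_{k_s}(\chi_s)\prod_{k=0}^{m-1}W(T_k;c_k,c_{k+1}).
\]
For the first, $m=2$, $(c_0,c_1,c_2)=(\hat a,a,z)$ and $(f_0,f_1)=(f,g)$. For the second, $m=3$, $(c_0,\dots,c_3)=(\hat z,\hat a,a,z)$ and $(f_0,f_1,f_2)=(\hat a\hat g/\hat z,f,g)$.
\end{thm}
\begin{proof}
The connection formula \cite[Corollary~4.14]{R06} reads
\[
R^*_\lambda(\hat t_0)=\sum_\mu\frac{C^0_\lambda(t^{n-1}t_0\hat t_0)\,C^0_\mu(q/(u_0\hat t_0))}{C^0_\lambda(q/(u_0t_0))\,C^0_\mu(t^{n-1}t_0\hat t_0)}B_{\lambda,\mu}(\hat a,a)R^*_\mu(t_0).
\]
In our normalization it says that the matrix expanding $S_\lambda(\hat t_0)$ in the $S_\mu$ is $f\star K(\hat a,a)$. By Lemma~\ref{lem:MK} and \eqref{eq:inv}, the matrix expanding $\hat P_\lambda$ in the $S_\mu(\hat t_0)$ is $(\hat a\hat g/\hat z)\star K(\hat z,\hat a)$, and $M=g\star K(a,z)$. Multiply these matrices and apply Lemma~\ref{lem:floors} and Theorem~\ref{thm:one}.
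\end{proof}

\section{The case $t=q$ and the little $q$-Jacobi polynomials}\label{sec:lim}

In this section we show that the weights of Corteel and Kim are limits of \eqref{eq:wt}, tableau by tableau. We begin by evaluating $W$ at $t=q$.

\begin{prop}\label{prop:tq}
Let $t=q$, $A=aq^{1-2n}$ and $Z=zq^{1-2n}$. For a tableau $U$ of height one and of either type, $W(U;a,z)=\prod_s\omega(n_s,U(s);a,z)$, where
\begin{equation}\label{eq:omega}
\omega(h,r;a,z)=\frac{q^r\,\theta(aq^{h-2r-1}/z,\ Aq^h,\ Zq^h)}{\theta(q^h,\ Aq^{2h-r-1},\ Aq^{2h-r},\ Zq^{h+r},\ Zq^{h+r+1})}.
\end{equation}
\end{prop}
\begin{proof}
At $t=q$ the coefficients $\psi$ and $\varphi'$ and all pair factors equal $1$, and $\xi_j(\nu)=q^{j+1-n}$ for every $\nu$. A cell with $n_s=h$ and entry $r$ has $\chi_s=q^{h-n}$. It receives the factor $1/\theta(Aq^{2h-r-1},Aq^{2h-r})$ from its strip, together with
\[
\alpha^{(r)}(\chi_s)=\frac{\theta(aq^{h-2r-1}/z,\ Aq^h)}{\theta(q^{h-r},\ Zq^{h+r+1})},\qquad
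\beta^{(j)}(\chi_s)=q\,\frac{\theta(q^{h-j-1},\ Zq^{h+j})}{\theta(q^{h-j},\ Zq^{h+j+1})}\quad(0\le j<r).
\]
These are finite because $r<h$, and their product telescopes to \eqref{eq:omega}.
\end{proof}

Fix a finite $m$ and let $v_k=v^{(-1)^k}$. We specialize
\[
t=q,\qquad t_0t_1=-uvq,\qquad t_2t_3=-uq/v,\qquad a_k=\varepsilon^{m-k}z,\qquad d_k=-uq^n/v_k.
\]
Then $z=u^2q^{2n-1}$ and $u_0=q^{n-1}t_0/(\varepsilon^mz)$. We write $\lim$ for the iterated limit $p\to0$, then $\varepsilon\to0$, then $t_2\to\infty$ with $t_0$ and $t_1$ fixed.

\begin{prop}\label{prop:lim}
For a tableau $T$ of height $m$ and of either type,
\[
\lim\,t_2^{-|\lm|}\wt(T)=\prod_{s\in\lm}q^{T(s)}u^{k_s}v^{o(k_s)}
\prod_{s:\,k_s=m-1}\frac{(1+uv_{m-1}q^{n_s})(1-u^2q^{n_s})}{(1-u^2q^{n_s+r_s})(1-u^2q^{n_s+r_s+1})}.
\]
\end{prop}
\begin{proof}
As $p\to0$ we have $\theta(x)\to1-x$. Consider a cell with $n_s=h$. By \eqref{eq:azg},
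\[
g(\chi_s)/t_2\to(1-q^h)(1+uvq^h).
\]
For $k\le m-2$, the formulas \eqref{eq:ab} and \eqref{eq:omega} give
\[
\alpha_k(\chi_s)\to\frac1{1+uv_kq^h},\qquad
\beta_k(\chi_s)\to uv_kq^h\,\frac{1+uv_{k+1}q^h}{1+uv_kq^h},\qquad
\omega(h,r;a_k,a_{k+1})\to\frac{q^r}{1-q^h}.
\]
Hence, for $k\le m-1$,
\[
\Pi_k(\chi_s)\to u^kv^{o(k)}q^{kh}\,\frac{1+uv_kq^h}{1+uvq^h}.
\]
On the top floor $\alpha_{m-1}=1$ and
\[
\omega(h,r;\varepsilon z,z)\to\frac{q^r(1-u^2q^h)}{(1-q^h)(1-u^2q^{h+r})(1-u^2q^{h+r+1})}.
\]
Multiplying these limits proves the formula.
\end{proof}

On the side of the functions these are known limit transitions. The first two take $S_\lambda$ and $P_\lambda$ to Okounkov's interpolation polynomials and to the Koornwinder polynomials, see \cite[Section~8]{R06} and \cite{BR}. The third takes $t_2^{-|\lambda|}S_\lambda$ and $t_2^{-|\lambda|}P_\lambda$, evaluated at $t_2\xx$, to $s_\lambda$ and $p^L_\lambda$, see \cite{SK}. Thus Theorem~\ref{thm:main}(i) becomes a finite form of \cite[Theorem~1.1]{CK} for each $m$. By Proposition~\ref{prop:lim} the finite sum agrees with \eqref{eq:CK} modulo $u^m$, and likewise for the other type. Letting $m\to\infty$ gives that theorem itself.

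In the same limit the two products of Theorem~\ref{thm:prod} become
\begin{gather*}
s_\lambda(1,q,\dots,q^{n-1})\prod_{s\in\lambda}\frac{1+uvq^{n_s}}{1-u^2q^{n+n_s}},\\
q^{n(\lambda')-n(\lambda)}s_\lambda(1,q,\dots,q^{n-1})\prod_{s=(i,j)\in\lambda}\frac{1+uvq^{n_s}}{1-u^2q^{n+n_s+\lambda_i-\lambda'_j}}.
\end{gather*}
These are the product formulas proved in \cite[Section~5]{CK}, written cell by cell.

\begin{remark}
A different limit gives the enumeration of bounded tableaux. Divide Theorem~\ref{thm:main}(i) by $g[\lm]$, set $t=q$, $a_k=\varepsilon^2/y_k$ and $d_k=\varepsilon$, and let $p\to0$ and then $\varepsilon\to0$. We get $\alpha_k\to1$ and $\beta_k\to y_{k+1}/y_k$. By \eqref{eq:omega}, the weight of a cell tends to
\[
\frac{y_{k_s}q^{r_s}-y_{k_s+1}q^{n_s-r_s-1}}{y_0(1-q^{n_s})}.
\]
The sum for height $m$ equals the sum for height one with parameters $(y_0,y_m)$. Clear the denominators and put $q=1$ and $x_k=y_k-y_{k+1}$. The result is the identity
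\[
\sum_{T\in\LHT^m_{(n,\ge,>)}(\lm)}\ \prod_{s\in\lm}x_{k_s}=(x_0+\dots+x_{m-1})^{|\lm|}\,\big|\LHT^1_{(n,\ge,>)}(\lm)\big|
\]
of \cite{CK2}.
\end{remark}

\section{Further study}\label{sec:further}

We end with three questions that this paper does not answer.

\begin{enumerate}
\item Corteel and Kim \cite{CK} ask about tableaux in which the denominators $1,2,3,\dots$ are replaced by another sequence. Our proof of Theorem~\ref{thm:one} clears one diagonal at each step, which matches the order \eqref{eq:lex}. Is there a version of Theorem~\ref{thm:main} for an arbitrary increasing sequence of denominators?

\item Our weights are nonzero, but we make no claim about their signs. For which real parameters are they all positive? In that range Theorem~\ref{thm:prod} would give the partition function of a model of random tableaux.

\item Proposition~\ref{prop:rem} shows that the generating functions of the two types form inverse matrices up to signs. For $t=q$ this follows from the sign-reversing involution of \cite{CK}. Is there a combinatorial proof for general $t$?
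\end{enumerate}

\end{document}
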